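\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\GE}{\mathbb G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathfrak e}
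\newcommand{\g}{\mathfrak g}
\newcommand{\zb}{\overline z}
\newcommand{\db}{\overline\partial}
\newcommand{\ob}{\overline\omega}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\eqv}{\mathrm{eqv}}

\begin{document}
\title{Modular iterated integrals of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A real analytic function $F$ on the upper half plane $\HH$ has modular weights $(r,s)$ for a subgroup $\Gamma$ of $\SL_2(\Z)$ if
\begin{equation}\label{modular}
F(\gamma z)=(cz+d)^r(c\zb+d)^sF(z)\qquad\hbox{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma\ .
\end{equation}
For $\Gamma=\SL_2(\Z)$, Brown \cite{B1} defined a space $\MI$ of such functions, the modular iterated integrals, and determined it in lengths zero and one. He showed that every double Eisenstein integral can be completed to an element of $\MI$ at the price of introducing cusp forms \cite[Theorem 9.3]{B1}. He also constructed a subspace $\MI^E$, of unbounded length, in which no cusp form appears \cite[Theorem 10.1]{B1}, \cite{B2}. We prove three results which go beyond these theorems.

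\begin{enumerate}
\item \emph{We determine $\MI$ in every length, for every $\Gamma$ of finite index} (Theorem \ref{thmMain}). Every iterated Eisenstein integral has a modular completion without poles in $q,\overline q$, and these completions generate $\MI$. After inverting $\mathrm{Im}\,z$, it is the full shuffle algebra on the Eisenstein series.

\item \emph{We find all the combinations from which the cusp forms cancel} (Theorem \ref{thmEis}). They are dual to an explicit Lie algebra. In level one it has exactly two irreducible families of relations for each cuspidal eigenform.

\item \emph{These combinations do not all lie in $\MI^E\otimes\C$.} Brown conjectured in \cite[\S9.4]{B1} that his class contains all of them. Over $\C$ this fails in length two (Theorem \ref{thmCounter}), and $\MI^E$ accounts for an exponentially small proportion of the solutions (Theorem \ref{thmGrowth}).
\end{enumerate}

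The counterexample is the function $\XX$ of weights $(10,0)$ which satisfies
\begin{equation}\label{introX}
\partial\XX=135\,\Lambda(\Delta,14)\,\LL\,\GE_4\,\EE_{8,0}+6\,\Lambda(\Delta,12)\,\LL^3\,\GE_6\,\EE_{8,2}\ ,
\end{equation}
where $\Lambda(\Delta,s)$ is the completed $L$-function of the cusp form of weight $12$ and the other notation is recalled below. It mixes Eisenstein integrals of total weights $14$ and $18$. We do not settle the variant of the conjecture in which such mixing is forbidden; see \S\ref{sectOpen}.

\section{Modular iterated integrals}

\subsection{Definitions}
Fix $\Gamma\leq\SL_2(\Z)$ of finite index. Let $T^x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, choose $N\geq1$ such that $T^N$ lies in every conjugate of $\Gamma$, and put
$$q=e^{2\pi iz/N}\ ,\qquad \LL=\pi i(z-\zb)\ .$$
In level one we take $N=1$. The function $\LL$ has weights $(-1,-1)$. Let $\MM_{r,s}$ be the space of real analytic solutions of \eqref{modular} which have an expansion in $\C[[q,\overline q]][\LL^{\pm}]$ at every cusp. Let $P^p\MM_{r,s}$ be the subspace where only powers $\LL^j$ with $j\geq p$ occur. On the bigraded algebra $\MM=\bigoplus\MM_{r,s}$ there are derivations of bidegrees $(1,-1)$ and $(-1,1)$, given on $\MM_{r,s}$ by
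$$\partial=(z-\zb)\frac{\partial}{\partial z}+r\ ,\qquad \db=(\zb-z)\frac{\partial}{\partial\zb}+s\ .$$
They annihilate $\LL$, and $[\partial,\db]=r-s$ on $\MM_{r,s}$ \cite[\S2]{B1}.

Let $M=\bigoplus_{k\geq0}M_k$ be the ring of holomorphic modular forms for $\Gamma$, and $M^+$ its part of positive weight. For $k\geq2$ write $M_k=E_k\oplus S_k$ for the decomposition into Eisenstein series and cusp forms, and put $E=\bigoplus E_k$. The following definition is that of \cite[\S3.6]{B1}, where $\Gamma=\SL_2(\Z)$.

\begin{defn}\label{defMI}
Set $\MI_{-1}=0$. For $\ell\geq0$ let $\MI_\ell$ be the largest subspace of $\bigoplus_{r,s\geq0}P^{-r-s}\MM_{r,s}$ such that
$$\partial\MI_\ell\subset\MI_\ell+M[\LL]\,\MI_{\ell-1}\ ,\qquad\db\MI_\ell\subset\MI_\ell+\overline M[\LL]\,\MI_{\ell-1}\ .$$
Put $\MI=\bigcup\MI_\ell$. Replacing $M$ by $E$ defines a subspace $\MI(E)\subset\MI$.
\end{defn}

By maximality these spaces are bigraded and stable under complex conjugation.

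\subsection{Earlier work}
The idea of obtaining equivariant functions as a product of a holomorphic series, a constant and an anti-holomorphic series is Brown's \cite{B2, MMV}. His construction with cusp forms in all lengths allows poles at the cusp; see \cite[\S11]{B1}, \cite[\S1.2]{B2} and \cite{B3}. The inductive step of our Theorem \ref{thmJ} is modelled on his argument in length two \cite[\S9.2]{B1}.

In level one, the cusp forms in length two were studied further in \cite{DKS}. Drewitt \cite{Dr} produced families of length three. The closest work is that of Dorigoni et al.\ \cite{D+}, who attach to the Eisenstein series variables with no Tsunogai relations, incorporate cusp forms, and compute completions of triple integrals in a range of weights.

In higher level, Duhr and Lippert \cite{DL} treat length one for $\Gamma(N)$. Claasen et al.\ \cite{C+} propose a series of all lengths in level two, whose equivariance is conjectural and has been tested up to degree $10$. We prove existence for every $\Gamma$, but we do not prove their formula in terms of zeta generators.

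\subsection{The three spaces}
In level one the results can be tabulated as follows. The last column is the exponential growth rate in $n$ of the number of independent functions built from Eisenstein series of total weight at most $2n$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Space & Lie algebra & Growth\\ \hline
$\MI$ & free on the Eisenstein series & $(3+\sqrt5)/2\approx2.618$\\
$\MI(E)$ & two families of relations per cusp form & $\geq2.596$\\
$\MI^E$ & geometric derivations & $\leq2.595$\\ \hline
\end{tabular}
\end{center}

\section{Equivariant sections and words}

\subsection{Components}
Let $V_n$ be the space of complex homogeneous polynomials of degree $n$ in $X,Y$, with the right action $(X,Y)|_\gamma=(aX+bY,cX+dY)$ of $\SL_2$. By a \emph{module} we mean an algebraic representation of $\SL_2(\C)$, or a graded product of such. A \emph{morphism} is a continuous linear map commuting with $\SL_2$. A function or form $F$ on $\HH$ with values in a module is \emph{equivariant} if $F(\gamma z)|_\gamma=F(z)$ for all $\gamma\in\Gamma$.

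The \emph{components} of $F:\HH\to V_n$ are defined by
$$F=\sum_{r+s=n}F_{r,s}\,(X-zY)^r(X-\zb Y)^s\ ,$$
and vanish if an index is negative. They are computed from
\begin{equation}\label{inverse}
\begin{aligned}
(z-\zb)X&=z(X-\zb Y)-\zb(X-zY)\ ,\\
(z-\zb)Y&=(X-\zb Y)-(X-zY)\ .
\end{aligned}
\end{equation}
By \cite[Propositions 7.1, 7.2]{B1}, $F$ is equivariant if and only if each $F_{r,s}$ has weights $(r,s)$, and the equation $dF=\pi i(A\,dz-A'd\zb)$ is equivalent to
\begin{equation}\label{components}
\begin{aligned}
\partial F_{r,s}&=(r+1)F_{r+1,s-1}+\LL A_{r,s}\ ,\\
\db F_{r,s}&=(s+1)F_{r-1,s+1}+\LL A'_{r,s}\ .
\end{aligned}
\end{equation}

For $f\in M_k$ with $k\geq2$, the form $\omega_f=\pi i\,f(z)(X-zY)^{k-2}dz$ and its complex conjugate $\ob_f$ are equivariant. A primitive $P$ of a closed equivariant form has a cocycle $\gamma\mapsto P(\gamma z)|_\gamma-P(z)$. We use the Eichler--Shimura theorem \cite[\S6]{W} in the following form.

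\begin{quote}
(ES) Every cocycle $\Gamma\to V_{k-2}$ is the cocycle of some primitive of $\omega_f+\ob_g$ for a unique pair $(f,g)\in S_k\times M_k$. The same holds with $M_k\times S_k$ in place of $S_k\times M_k$.
\end{quote}
In particular, if $\omega_f+\ob_g$ has an equivariant primitive and one of $f,g$ is cuspidal, then $f=g=0$.

\subsection{Words}
Choose bases of the spaces $E_k$ and $S_k$, for $k\geq2$. Call their unions $\BB^E$ and $\BB^S$, and let $\BB=\BB^E\cup\BB^S$. To $f\in\BB$ of weight $k$ attach a copy $V_f$ of $V_{k-2}$, placed in \emph{degree} $k$. Its monomials are called letters, and the letter $X^aY^b$ has \emph{weight} $a-b$.

Put $\ee=\bigoplus_{e\in\BB^E}V_e$. Let $\TT$ be the tensor algebra on $\ee$, completed for the degree. Let $\TT^+$ be its augmentation ideal, $\g\subset\TT$ the completed free Lie algebra on $\ee$, and $G=\exp\g$. The continuous dual $\WW$ of $\TT$ is a shuffle algebra, namely the ring of regular functions on $G$. It is graded by length, degree and weight. We write $\WW_\ell$ for the part of length $\leq\ell$, and $\WW^{\leq d}$ for the finite-dimensional part of degree $\leq d$. For $x\in\TT$ and $w\in\WW$ define contractions
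$$(\sL_xw)(t)=w(xt)\ ,\qquad(\sR_xw)(t)=w(tx)\ .$$
A word of length $\ell$ and degree $d$ has weight at most $d-2\ell$. Hence
\begin{equation}\label{degreebound}
V_{k-2}\hbox{ occurs in length $\ell$ and degree $d$ only if }d\geq k-2+2\ell\ .
\end{equation}
In particular a morphism $V_f\to\g$ never lowers the degree.

\subsection{Iterated integrals}
In the completed tensor algebra on $\bigoplus_{f\in\BB}V_f$, the equation $d\mathbf I=(\sum_f\omega_f)\,\mathbf I$ has a unique solution whose coefficients lie in $\C[[q]][z]$ and whose term independent of $q$ and $z$ is $1$. It is group-like, and
$$\mathbf I(\gamma z)|_\gamma=\mathbf I(z)\,\mathbf C_\gamma\qquad\hbox{for }\gamma\in\Gamma\ ,$$
with $\mathbf C_\gamma$ constant. The coefficients of $\mathbf I$ are the regularised iterated integrals of modular forms, and those of $\mathbf C_\gamma$ are the multiple modular values \cite{MMV}.

Let $\II$ be the complex span of the products of a coefficient of $\mathbf I$ with a coefficient of $\overline{\mathbf I}$. It is stable under $\Gamma$. Let $\II^E\subset\II$ be spanned by the products which use only Eisenstein letters.

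\section{An equivariant generating series}

\subsection{Construction}
Given morphisms $\phi_f,\psi_f:V_f\to\g$ for $f\in\BB$, put
$$\Omega=\sum_f\phi_f(\omega_f)\ ,\qquad\Omega'=\sum_f\psi_f(\ob_f)\ .$$
These sums are finite in each degree by \eqref{degreebound}. Extend $\phi$ and $-\psi$ to algebra homomorphisms, and set $I=\phi(\mathbf I)$ and $I'=\big((-\psi)(\overline{\mathbf I})\big)^{-1}$. Then $dI=\Omega I$ and $dI'=I'\Omega'$. The $G$-valued solutions of
\begin{equation}\label{dJ}
dJ=\Omega J+J\Omega'
\end{equation}
are therefore the functions $J=IBI'$ with $B\in G$ constant.

\begin{thm}\label{thmJ}
For $e\in\BB^E$ let $\phi_e$ be the inclusion $V_e\subset\g$. There exist morphisms $\phi_f$ for $f\in\BB^S$, and $\psi_f$ for $f\in\BB$, such that \eqref{dJ} has an equivariant solution $J:\HH\to G$. These data are unique up to
$$J\mapsto Ja\ ,\qquad\psi_f\mapsto a^{-1}\psi_fa\ ,\qquad\hbox{where }a\in G^{\SL_2}\ .$$
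The images of the $\psi_f$, for $f\in\BB$, generate $\g$ topologically.
\end{thm}

\begin{proof}
Suppose the parts of degree $<d$ of the unknown $\phi_f$, $\psi_f$ and $\log B$ have been chosen so that $J=IBI'$ is equivariant in degrees $<d$. Set their remaining parts to zero. Write $I(\gamma z)|_\gamma=IC_\gamma$ and $I'(\gamma z)|_\gamma=C'_\gamma I'$. Then
\begin{equation}\label{defect}
J(\gamma z)|_\gamma-J(z)=I\,\big(C_\gamma\,B|_\gamma\,C'_\gamma-B\big)\,I'\ .
\end{equation}
The middle factor is a difference of two elements of $G$ which agree in degrees $<d$. So the part of degree $d$ of \eqref{defect} is a constant $c_\gamma$ in the degree $d$ part $\g_d$ of $\g$. By the form of the left-hand side, $c$ is a cocycle.

Now add terms $\phi'_f$ (for $f\in\BB^S$), $\psi'_f$ (for $f\in\BB$) and $\beta$, with values in $\g_d$, to $\phi_f$, $\psi_f$ and $\log B$. This leaves $J$ unchanged in degrees $<d$. In degree $d$ it adds a primitive of
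\begin{equation}\label{correction}
\sum_{f\in\BB^S}\phi'_f(\omega_f)+\sum_{f\in\BB}\psi'_f(\ob_f)\ ,
\end{equation}
and $\beta$ is the constant of integration. Apply (ES) to each irreducible summand of $\g_d$. It gives a choice for which this primitive has cocycle $-c$. Existence follows by induction.

If two sets of data agree in degrees $<d$, the two series differ in degree $d$ by an equivariant primitive $P$ of a form \eqref{correction}. By (ES) that form vanishes. So $P$ is a constant fixed by $\Gamma$, hence by $\SL_2$, in which $\Gamma$ is Zariski dense. Multiplying one series on the right by $\exp(\pm P)$ makes the data agree in degrees $\leq d$. This proves uniqueness.

If the $\psi_f$ did not generate $\g$, some non-zero morphism $\pi:\g/[\g,\g]\to V_n$ would annihilate all of them. Then $\pi(\log J)$ would be an equivariant primitive of $\omega_f$, for some $f\in M_{n+2}$ with non-zero Eisenstein part. This contradicts (ES).
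\end{proof}

We fix such data from now on.

\subsection{Coefficients}
For a morphism $\lambda:\TT\to V_n$, the function $F^\lambda=\lambda(J)$ is equivariant.

\begin{lem}\label{lemExpansion}
If $\lambda$ vanishes in degrees $>d$, then $F^\lambda_{r,s}\in\MM_{r,s}$, and its expansions involve only powers $\LL^j$ with $-n\leq j\leq(d-n)/2$.
\end{lem}

\begin{proof}
Consider series with coefficients in $\C[[q,\overline q]][z,\zb]$ such that the coefficient of each word of degree $d'$ and weight $\eta$ has degree at most $(d'-\eta)/2$ in $z,\zb$. The series $\mathbf I$ has this property, since the letter $X^aY^b$ has degree $a+b+2$ and comes with $z^b\,dz$. So do $\overline{\mathbf I}$ and all constants. The property is preserved by products, inverses, and morphisms which do not lower the degree. Hence $J$ has it.

The coefficient of $X^aY^b$ in $F^\lambda$ thus has degree at most $(d-a+b)/2$. By \eqref{inverse}, $(z-\zb)^nF^\lambda_{r,s}$ is a polynomial in $z,\zb$ of degree at most $(d+n)/2$. It is invariant under $z\mapsto z+N$, so it is a polynomial in $z-\zb$. For the other cusps, apply this argument to $J(\sigma z)|_\sigma$ with $\sigma\in\SL_2(\Z)$. That series satisfies \eqref{dJ} with each $f$ replaced by $f|\sigma$.
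\end{proof}

For a submodule $\VV\subset\WW$, let $\NN(\VV)\subset\MM$ be the span of the $F^\lambda_{r,s}$, where $\lambda$ ranges over the morphisms to some $V_n$ whose coefficients lie in $\VV$. Put
$$\AAA(\VV)=\NN(\VV)[\LL^\pm]\ ,\qquad\AAA_\ell=\AAA(\WW_\ell)\ ,\qquad\AAA=\AAA(\WW)\ .$$

A moving frame gives a second description. Let $\Pi_z\in\SL_2(\C)$ be the substitution $X\mapsto X-zY$, $Y\mapsto(X-\zb Y)/(z-\zb)$, and define
$$[w]=w\big(J|_{\Pi_z^{-1}}\big)\qquad\hbox{for }w\in\WW\ .$$
The map $w\mapsto[w]$ is multiplicative. If $w$ is the coefficient of $X^rY^s$ in $\lambda$, then $[w]=(z-\zb)^sF^\lambda_{r,s}$, which has weights $(r-s,0)$. Such $w$ span $\VV$ by complete reducibility, so $\AAA(\VV)=[\VV][\LL^\pm]$. Equations \eqref{dJ} and \eqref{components} become
\begin{equation}\label{dw}
\begin{aligned}
\partial[w]&=(z-\zb)\,[w\circ Y\partial_X]+\LL\sum_{f\in\BB}f\,\big[\sL_{\phi_f(X^{k-2})}w\big]\ ,\\
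\db[w]&=(z-\zb)^{-1}[w\circ X\partial_Y]+\LL\sum_{f\in\BB}(z-\zb)^{k-2}\,\overline f\,\big[\sR_{\psi_f(Y^{k-2})}w\big]\ ,
\end{aligned}
\end{equation}
where $k$ is the weight of $f$. The contractions lower the length. With Lemma \ref{lemExpansion} and induction on $\ell$, this gives
\begin{equation}\label{easyinclusion}
\NN(\WW_\ell)[\LL^{-1}]\subset\MI_\ell\ .
\end{equation}

\section{Linear independence}

\subsection{Monodromy}
Let $\GE_k=-\frac{B_k}{2k}+\sum_{\nu\geq1}\sigma_{k-1}(\nu)e^{2\pi i\nu z}$, and let $Q=M[\GE_2,z]$. This is a polynomial ring in two variables over $M$, because $\GE_2$ is transcendental over $M$ \cite{KZ} and both are periodic. In level one, the first assertion below is contained in a theorem of Matthes \cite{Ma}.

\begin{lem}\label{lemIndep}
The coefficients of $\mathbf I$ are linearly independent over $Q$. The multiplication maps from $Q\otimes\overline Q\otimes\II$ and from $Q\otimes\overline Q\otimes\WW$ to functions on $\HH$ are injective, where $w\in\WW$ is sent to $w(J)$.
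\end{lem}

\begin{proof}
Truncate above a fixed degree, so that $\mathbf I$ takes values in a finite-dimensional unipotent group $U$. The map $\gamma\mapsto(\gamma,\mathbf C_\gamma^{-1})$ is a homomorphism from $\Gamma$ to $\SL_2\ltimes U$. Let $H$ be the Zariski closure of its image. It surjects onto $\SL_2$.

Suppose $H\cap U\neq U$. Then the image of $H\cap U$ in $U^{\mathrm{ab}}$ is a proper submodule, so a non-zero morphism $\pi:U^{\mathrm{ab}}\to V_n$ annihilates it. The image of $H$ in $\SL_2\ltimes V_n$ is then the graph of an algebraic cocycle of $\SL_2$, and such a cocycle is a coboundary. But $\pi(\mathbf C_\gamma)$ is the cocycle of $\omega_f$ for some $f\neq0$, contrary to (ES). Therefore $H=\SL_2\ltimes U$.

Suppose now that $\sum c_i\,w_i(\mathbf I)=0$, with $c_i\in Q$ and the $w_i$ linearly independent. Fix $z$. The transformation laws of $z$, $\GE_2$ and modular forms give $c_i(\gamma z)=R_i(\gamma)$ for $\gamma\in\Gamma$, where $R_i$ is a rational function on $\SL_2$ which is regular at $1$. Evaluating the relation at $\gamma z$ gives
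$$\sum_iR_i(\gamma)\,w_i\big((\mathbf I(z)C)|_{\gamma^{-1}}\big)=0$$
for $\gamma\in\Gamma$ and $C=\mathbf C_\gamma$. By density this holds identically in $(\gamma,C)$. Taking $\gamma=1$ shows that $\sum c_i(z)w_i$ vanishes on $U$, whence $c_i(z)=0$.

A relation between products of holomorphic and anti-holomorphic functions remains true when $\zb$ is replaced by an independent variable $z'$. This gives the assertion for $\II$. For fixed $z'$ we have $J=\phi(\mathbf I)B'$, where $B'$ is an invertible constant and $\phi$ is surjective. The assertion for $\WW$ follows.
\end{proof}

Following \cite[\S2.5]{B1}, put $\mm=4\LL\GE_2-1\in\MM_{1,-1}$. For $f\in M_k$, with Serre derivative $\vartheta f\in M_{k+2}$, one has
\begin{equation}\label{Serre}
\partial f=-k\mm f+2\LL\,\vartheta f\ ,\quad\partial\mm=-\mm^2+\tfrac{20}{3}\LL^2\GE_4\ ,\quad\db f=0\ ,\quad\db\mm=1\ .
\end{equation}
The functions $[w]$ and $w(J)$ are related by a matrix which is invertible over $\C[z,\zb,\LL^{-1}]$. So Lemma \ref{lemIndep} has the following consequence.

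\begin{cor}\label{corFree}
The map $w\mapsto[w]$ induces an isomorphism $\WW[\LL^\pm]\cong\AAA$. The multiplication map $M[\mm]\otimes\overline M[\overline\mm]\otimes\AAA\to\MM$ is injective.
\end{cor}

\subsection{Orders of poles}

\begin{lem}\label{lemPole}
If $\lambda:\TT\to V_n$ is a non-zero morphism, every $F^\lambda_{r,s}$ has a pole of order exactly $n$ in $\LL$. Hence, for every submodule $\VV\subset\WW$,
$$\AAA(\VV)\cap\bigoplus_{r,s\in\Z}P^{-r-s}\MM_{r,s}=\NN(\VV)[\LL^{-1}]\ .$$
\end{lem}

\begin{proof}
Regard the coefficients of $I,I',J$ as polynomials in $z,\zb$ over $\C[[q,\overline q]]$. Let $w\neq0$ be the coefficient of $Y^n$ in $\lambda$. By \eqref{inverse}, the coefficient of $\LL^{-n}$ in $F^\lambda_{r,s}$ is a non-zero multiple of the value of $w(J)$ at $z=\zb=0$. Setting $\overline q=0$ as well leaves $w(I^\flat B)$, where $I^\flat$ is the value of $I$ at $z=0$.

For $x\in N\Z$ we have $I(z+x)|_{T^x}=I(z)C(x)$, where $C(x)=C_{T^x}$ is polynomial in $x$ in each degree. With $q$ held fixed this is a polynomial identity in $x$, so we may put $x=-z$. This gives
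$$I^\flat=\big(I(z)\,C(-z)\big)\big|_{T^z}\ .$$
Thus $w(I^\flat B)$ is a non-trivial $\C[z]$-linear combination of coefficients of $I$. It is non-zero by Lemma \ref{lemIndep}.

An element of $\AAA(\VV)\cap\MM_{r,s}$ is a sum $\sum_j\LL^jF^{\lambda_j}_{r+j,s+j}$. If $\lambda_j\neq0$, the $j$-th term has a pole of order exactly $r+s+j$. So the sum lies in $P^{-r-s}$ if and only if $\lambda_j=0$ for all $j>0$.
\end{proof}

\section{The structure of $\MI$}

\subsection{Equivariant primitives}

\begin{prop}\label{propPrimitive}
Let $F:\HH\to V_n$ be equivariant, and suppose that
$$dF=\sum_{f\in\BB}\alpha_f(\omega_f\otimes J)+\sum_{g\in\BB}\beta_g(J\otimes\ob_g)$$
for finitely many morphisms $\alpha_f:V_f\otimes\TT\to V_n$ and $\beta_g:\TT\otimes V_g\to V_n$. Then $F=F^\lambda$ for some $\lambda$. If the $\alpha_f$ vanish on words of $\TT$ of length $\geq\ell$, then $\lambda$ vanishes on words of length $>\ell$.
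\end{prop}

\begin{proof}
Define $\lambda$ by $\lambda(1)=0$ and $\lambda(vt)=\alpha_e(v\otimes t)$, for $e\in\BB^E$, $v\in V_e$ and $t\in\TT$. After subtracting $F^\lambda$ we may assume that $\alpha_e=0$ for all $e\in\BB^E$. It remains to show that $F$ is constant. It is then zero unless $n=0$, in which case it is absorbed in $\lambda(1)$.

By \eqref{dJ} and Lemma \ref{lemIndep}, the equation $d(dF)=0$ says that
$$\alpha_f\big(v\otimes t\,\psi_g(v')\big)=\beta_g\big(\phi_f(v)\,t\otimes v'\big)$$
for all $f,g\in\BB$, $v\in V_f$, $v'\in V_g$ and $t\in\TT$. Taking $f\in\BB^E$ shows that every $\beta_g$ vanishes on $\TT^+\otimes V_g$. The right-hand side is then zero for all $f$. Since the $\psi_g$ generate $\g$, every $\alpha_f$ vanishes on $V_f\otimes\TT^+$. So $dF=\omega_f+\ob_g$ for some $f\in S_{n+2}$ and $g\in M_{n+2}$, and (ES) gives $dF=0$.
\end{proof}

\subsection{The main theorem}
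Say that an element of $\NN(\WW^{\leq d})[\LL^{-1}]$ has \emph{degree} $\leq d$. If it has weights $(r,s)$, say that it has \emph{$M$-degree} $\leq d-r-s$. These notions do not depend on the choice of $J$. As in \cite{B1}, the real analytic Eisenstein series have $M$-degree $2$ and $\LL^{-1}$ has $M$-degree $-2$.

\begin{thm}\label{thmMain}
For every $\Gamma$ of finite index in $\SL_2(\Z)$ and every $\ell\geq0$,
$$\MI_\ell=\NN(\WW_\ell)\otimes\C[\LL^{-1}]\ .$$
The space $\MI$ has the following further properties.
\begin{enumerate}
\item It is an algebra, filtered by length. The algebra $\MI[\LL^\pm]$ is isomorphic to $\WW[\LL^\pm]$, and is a polynomial algebra over $\C[\LL^\pm]$.
\item Let $e_1,\ldots,e_\ell\in\BB^E$ and let $\lambda:V_{e_1}\otimes\cdots\otimes V_{e_\ell}\to V_n$ be a morphism, extended by zero to $\TT$. The equivariant function $F^\lambda$ differs from the iterated integral $\lambda(\int\omega_{e_1}\cdots\omega_{e_\ell})$ by terms of $\II$, each of which is shorter, or involves a cusp form, or involves a complex conjugate.
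\item Every equivariant function $\HH\to V_n$ with coefficients in $\II$ is equal to $F^\lambda$ for a unique $\lambda$.
\item The elements of given total modular weight and $M$-degree $\leq2m$ form a finite-dimensional space. Their expansions involve $\LL^j$ only for $j\leq m$.
\item Let $\Gamma=\SL_2(\Z)$, and let $\BB$ consist of forms with rational Fourier coefficients. Let $\mathcal P$ be the field generated by $\pi i$, the multiple modular values and their conjugates. One can choose $J$ so that $F^\lambda_{r,s}\in\mathcal P[[q,\overline q]][\LL^\pm]$ for every $\lambda$ defined over $\Q$.
\item If $F\in\NN(\WW_\ell)$ has weights $(r,s)$, and $\Delta_{r,s}=-\db\partial+r(s-1)$, then
$$(\Delta_{r,s}+r+s)F\ \in\ (M^++\overline{M^+})[\LL]\,\MI_{\ell-1}+M^+\overline{M^+}[\LL]\,\MI_{\ell-2}\ .$$
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thmMain}}
We prove the displayed equality by induction on $\ell$, starting from $\ell=-1$, where both sides are zero. Put
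$$\mathcal Y=\MI_\ell[\LL^\pm]\ ,\qquad\AAA'=\AAA_{\ell-1}=\MI_{\ell-1}[\LL^\pm]\ .$$
By \eqref{easyinclusion} and Lemma \ref{lemPole}, it suffices to show that $\mathcal Y\subset\AAA_\ell$. The space
$$\mathcal R=M[\mm]\otimes\overline M[\overline\mm]\otimes\AAA'$$
embeds in $\MM$ by Corollary \ref{corFree}. It is stable under $\partial$ and $\db$ by \eqref{dw} and \eqref{Serre}.

\smallskip
\emph{Step 1: $\mathcal Y\cap\mathcal R=\AAA'$.} Let $F\in\mathcal Y\cap\mathcal R$. Since $\MI_\ell$ lies in the quadrant $r,s\geq0$ and $\partial$ lowers $s$, Definition \ref{defMI} gives
$$\partial^pF\in\sum_{i<p}\partial^i(M\AAA')$$
for large $p$. So $\partial^pF$ has degree $<p$ in $\mm$.

Write the leading term of $F$ in $\mm$ as $\mm^i\sum_kF_k$, with $F_k\in M_k\otimes\overline M[\overline\mm]\otimes\AAA'$. By \eqref{dw} and \eqref{Serre}, the coefficient of $\mm^{i+p}$ in $\partial^pF$ is
$$(-1)^p\sum_k(i+k)(i+k+1)\cdots(i+k+p-1)\,F_k\ .$$
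It must vanish, so $i=0$ and $F_k=0$ for $k>0$. Hence $F\in\overline M[\overline\mm]\otimes\AAA'$. The same argument with $\db$ gives $F\in M[\mm]\otimes\AAA'$, and therefore $F\in\AAA'$.

\smallskip
\emph{Step 2: an action of $\mathfrak{sl}_2$.} By Step 1 the sum
$$\mathcal Y\oplus M^+\AAA'\oplus\overline{M^+}\AAA'\oplus M^+\overline{M^+}\AAA'$$
is direct. On $\mathcal Y$ we can thus write uniquely $\partial=\nabla+\Theta$ and $\db=\overline\nabla+\overline\Theta$, where $\nabla,\overline\nabla$ preserve $\mathcal Y$, while $\Theta$ maps to $M^+\AAA'$ and $\overline\Theta$ maps to $\overline{M^+}\AAA'$. All four operators commute with $\LL$. On $\AAA'$, the operators $\nabla,\overline\nabla$ are given by the first terms in \eqref{dw}.

Since $\db M=0$ and $\partial\overline M=0$, the elements $\db\Theta F$ and $\partial\overline\Theta F$ lie in the last three summands. Projecting the identity $[\partial,\db]=r-s$ onto $\mathcal Y$ therefore gives $[\nabla,\overline\nabla]=r-s$. The operators $\nabla,\overline\nabla$ are locally nilpotent on $\mathcal Y/\AAA'$ by the quadrant condition, and on $\AAA'$ by \eqref{dw}.

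It follows that $\mathcal Y$ is a sum of finite-dimensional irreducible $\mathfrak{sl}_2$-modules, each of a single total modular weight. After multiplication by a power of $\LL$, such a module has a basis $F_{r,s}\in\MM_{r,s}$, indexed by $r,s\geq0$ with $r+s=n$, for which
$$\nabla F_{r,s}=(r+1)F_{r+1,s-1}\ ,\qquad\overline\nabla F_{r,s}=(s+1)F_{r-1,s+1}\ .$$
Let $F:\HH\to V_n$ be the equivariant function with these components.

\smallskip
\emph{Step 3: the differential of $F$.} By \eqref{components},
$$dF=\pi i\sum_ff\,p_f(J)\,dz-\pi i\sum_g\overline g\,p'_g(J)\,d\zb\ .$$
Here $f,g$ run through a homogeneous basis of $M^+$ containing $\BB$, the sums are finite, and $p_f,p'_g$ lie in $\C[z,\zb,\LL^{-1}]\otimes\WW_{\ell-1}\otimes V_n$.

Expand $d(dF)=0$ and apply Lemma \ref{lemIndep}. The terms which contain a factor $f$ but no factor $\overline g$ give $\partial p_f/\partial\zb=0$. So $p_f$ is a polynomial in $z$. If $f$ has weight $k$, the equivariance of $F$ and $J$ and the same lemma give
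$$p_f(\gamma z)|_\gamma=(cz+d)^{2-k}p_f(z)$$
for all $\gamma\in\Gamma$, and so for all $\gamma\in\SL_2$. Taking $\gamma z=-1/z$ shows that $\deg p_f\leq k-2$. In particular $p_f=0$ if $k=1$. For $k\geq2$, the polynomial $(X-zY)^{k-2}$ obeys the same law and its coefficients form a basis of $V_{k-2}$. So $p_f$ is its image under a morphism $V_{k-2}\to\WW_{\ell-1}\otimes V_n$.

The $p'_g$ are treated in the same way. Proposition \ref{propPrimitive} now applies and gives $F_{r,s}\in\NN(\WW_\ell)$. This completes the induction.

\smallskip
\emph{Step 4: the remaining properties.} Property (1) follows from Corollary \ref{corFree} and Lemma \ref{lemPole}, since the pole filtration is multiplicative and a shuffle algebra is polynomial \cite{Ra}. Property (2) is read off from $J=IBI'$.

For (3), use induction on the total length of the iterated integrals occurring in $F$. We have $dF=\sum F_f(\omega_f)+\sum F'_f(\ob_f)$, where $F_f,F'_f:\HH\to\mathrm{Hom}(V_f,V_n)$ have coefficients in $\II$ of smaller total length. This expression is unique by Lemma \ref{lemIndep}, so $F_f$ and $F'_f$ are equivariant. By induction they are images of $J$ under morphisms, and Proposition \ref{propPrimitive} applies. Lemma \ref{lemIndep} gives the uniqueness of $\lambda$.

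Property (4) follows from Lemma \ref{lemExpansion} and the finite dimension of $\WW^{\leq d}$.

For (5), the coefficients of $\mathbf I$ lie in $\Q(\pi i)[[q]][z]$. The cocycles of the forms $\omega_f$ and $\ob_f$ are defined over $\mathcal P$, so (ES) holds over $\mathcal P$. By \eqref{defect}, the induction in Theorem \ref{thmJ} can then be carried out over $\mathcal P$.

For (6), apply \eqref{dw} twice. The part of $\db\partial F^\lambda_{r,s}$ which lies in $\AAA$ is $(r+1)sF^\lambda_{r,s}$, and $-(r+1)s+r(s-1)=-r-s$. \qed

\section{Cancellation of cusp forms}

\subsection{The general solution}
Let $\mathfrak R\subset\TT$ be the closed two-sided ideal generated by
\begin{equation}\label{relations}
\phi_f(V_f)\quad\hbox{and}\quad\psi_f(V_f)\qquad\hbox{for }f\in\BB^S\ .
\end{equation}
It does not depend on the choice of $J$. Its annihilator $\WW(E)\subset\WW$ is the ring of functions on the group whose Lie algebra is the quotient of $\g$ by \eqref{relations}.

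\begin{thm}\label{thmEis}
For every $\Gamma$ of finite index,
$$\MI(E)=\NN(\WW(E))\otimes\C[\LL^{-1}]\ .$$
The equivariant functions $\HH\to V_n$ with coefficients in $\II^E$ are exactly the $F^\lambda$ with $\lambda(\mathfrak R)=0$.
\end{thm}

\begin{proof}
Modulo $\mathfrak R$, the forms $\Omega$ and $\Omega'$ involve only Eisenstein series. So $w(J)\in\II^E$ for $w\in\WW(E)$. Since $\WW(E)$ is stable under contractions, \eqref{dw} shows that $\NN(\WW(E))[\LL^{-1}]\subset\MI(E)$.

For the converses, call a subspace $\VV\subset\WW$ \emph{admissible} if the operators $\sL_{\phi_f(v)}$ and $\sR_{\psi_f(v)}$, for $v\in V_f$, preserve $\VV$ when $f\in\BB^E$ and annihilate it when $f\in\BB^S$. Both the $\phi_f$ and the $\psi_f$ generate $\g$. So an admissible $\VV$ is stable under all contractions, and hence $\VV\subset\WW(E)$.

The space $\{w:w(J)\in\II^E\}$ is admissible. To see this, compute $d\,w(J)$ once from \eqref{dJ} and once within $\II^E$, and compare using Lemma \ref{lemIndep}. With Theorem \ref{thmMain}(3), this proves the second assertion.

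By Theorem \ref{thmMain}, $\MI(E)[\LL^\pm]$ is a bigraded $\C[\LL^\pm]$-submodule of $\AAA$. It therefore equals $[\VV][\LL^\pm]$ for some weight-graded $\VV\subset\WW$. Compare Definition \ref{defMI} with \eqref{dw}, using Corollary \ref{corFree}. The first terms of \eqref{dw} show that $\VV$ is a submodule. The other terms give the admissibility conditions for $\sL_{\phi_f(X^{k-2})}$ and $\sR_{\psi_f(Y^{k-2})}$, and the action of $\SL_2$ extends them to all of $V_f$. So $\VV\subset\WW(E)$, and Lemma \ref{lemPole} finishes the proof.
\end{proof}

\subsection{The quadratic terms}
From now on $\Gamma=\SL_2(\Z)$. We take $\BB^E=\{\GE_{n+2}\}$, for even $n\geq2$, and identify the corresponding letters with $V_n$. We take for $\BB^S$ the normalised Hecke eigenforms, and put $\Lambda(f,s)=(2\pi)^{-s}\Gamma(s)L(f,s)$. For $r+s=n$ let
$$\EE_{r,s}=\frac{n!}{2\,(2\pi i)^{n+2}}\sum_{(c,d)\neq(0,0)}\frac{\LL}{(cz+d)^{r+1}(c\zb+d)^{s+1}}\ .$$
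These are the components of a real equivariant function $\EE_n$ with $d\EE_n=\omega_n+\ob_n$, where $\omega_n=\omega_{\GE_{n+2}}$ \cite[\S\S4, 7.4]{B1}. By (ES), the part of length one of $J$ is $\sum\EE_n$. Moreover, in length one, $\psi_e$ is the inclusion for $e\in\BB^E$, while $\phi_f$ and $\psi_f$ vanish for $f\in\BB^S$.

For even $m,n\geq2$ and $0\leq j\leq\min(m,n)$, put $k=m+n-2j+2$. Define
$$\lambda^j_{m,n}=\frac{(\pi i)^j}{(j!)^2}\ \mathrm{mult}\circ(\partial_X\otimes\partial_Y-\partial_Y\otimes\partial_X)^j\ :\ V_m\otimes V_n\longrightarrow V_{k-2}\ ,$$
and extend it by zero to $\TT$. If $f$ has weight $k$, then $\lambda^j_{m,n}\phi_f$ and $\lambda^j_{m,n}\psi_f$ are scalars. The following Rankin--Selberg computation is due to Brown \cite[\S9]{MMV}. We repeat it because the constants matter.

\begin{prop}\label{propRS}
For $f\in\BB^S$ of weight $k$, with Petersson norm $\langle f,f\rangle$,
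$$\lambda^j_{m,n}\phi_f=-\frac{\kappa^j_{m,n}(f)}{\langle f,f\rangle}\ ,\qquad\lambda^j_{m,n}\psi_f=(-1)^{j+1}\,\lambda^j_{m,n}\phi_f\ ,$$
where
$$\kappa^j_{m,n}(f)=(-1)^{n/2+j}\,2^{-k-j}\,j!\binom mj\binom nj\,\Lambda(f,k+j)\,\Lambda(f,n-j+1)\ .$$
\end{prop}

\begin{proof}
Write $\lambda=\lambda^j_{m,n}$ and $F=F^\lambda$. By \eqref{dJ},
\begin{equation}\label{dlength2}
dF=\lambda(\omega_m\otimes\EE_n+\EE_m\otimes\ob_n)+\omega_{g_1}+\ob_{g_2}\ ,
\end{equation}
where $g_1=\sum(\lambda\phi_f)f$ and $\overline{g_2}=\sum(\lambda\psi_f)\overline f$, summed over the $f\in\BB$ of weight $k$. By \eqref{components} and \cite[Lemma 7.3]{B1},
\begin{equation}\label{lowest}
\partial F_{k-2,0}=\binom mj\LL^{j+1}\GE_{m+2}\,\EE_{n-j,j}+\LL g_1\ .
\end{equation}
By Stokes' theorem the image of $\partial$ is orthogonal to holomorphic cusp forms \cite[\S3.4]{B1}. So the first formula holds with $\kappa^j_{m,n}(f)=\binom mj\langle\LL^j\GE_{m+2}\EE_{n-j,j},f\rangle$.

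Let $f=\sum a_\nu q^\nu$, and unfold the series $\EE_{n-j,j}$. This gives
$$\langle\LL^j\GE_{m+2}\EE_{n-j,j},f\rangle=\frac{n!\,\zeta(n+2)}{(2\pi i)^{n+2}}\,(-2\pi)^{j+1}\,\frac{(k+j-1)!}{(4\pi)^{k+j}}\,D(k+j)\ ,$$
where $D$ is the analytic continuation of
$$\sum_{\nu\geq1}\frac{\sigma_{m+1}(\nu)\,a_\nu}{\nu^s}=\frac{L(f,s)\,L(f,s-m-1)}{\zeta(2s-m-k)}\ .$$
Indeed, the unfolded integral is a Mellin transform which converges for $\mathrm{Re}\,s>(k+m+2)/2$, and this includes $s=k+j$. We have $D(k+j)=L(f,k+j)L(f,n-j+1)/\zeta(n+2)$, which yields the stated value of $\kappa$.

Complex conjugation and the exchange of the two tensor factors each multiply $\lambda$ by $(-1)^j$. So $\overline F$ satisfies \eqref{dlength2} with $(m,n)$ replaced by $(n,m)$, and with $g_1,g_2$ exchanged. Hence $\lambda\psi_f=-\kappa^j_{n,m}(f)/\langle f,f\rangle$. The functional equation $\Lambda(f,s)=(-1)^{k/2}\Lambda(f,k-s)$ gives $\kappa^j_{n,m}=(-1)^{j+1}\kappa^j_{m,n}$.
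\end{proof}

As a check, the period relation $9\Lambda(\Delta,9)=14\Lambda(\Delta,7)$ gives $9\kappa^0_{2,8}(\Delta)+14\kappa^0_{4,6}(\Delta)=0$, in agreement with the example in \cite[\S9.4]{B1}.

\begin{cor}\label{corThree}
The parts of length two of the $2\dim S_k$ morphisms $\phi_f,\psi_f$, for $f\in\BB^S$ of weight $k$, are linearly independent. In particular none of the relations \eqref{relations} is redundant.

An element $w\in\WW$ of pure length three is the leading term of an element of $\WW(E)$ if and only if it annihilates these quadratic parts in positions $(1,2)$ and in positions $(2,3)$.
\end{cor}

\begin{proof}
Suppose that $\sum(x_f\phi_f+y_f\psi_f)$ vanishes in length two. For $j=1$ and fixed $k$, the integer $n-j+1$ takes all even values between $1$ and $k-1$. For $j=2$ it takes all odd values. A cusp form is determined by its critical $L$-values of either parity, by (ES), and $\Lambda(f,k+j)\neq0$. Proposition \ref{propRS} therefore gives $x_f+y_f=0$ and $x_f-y_f=0$.

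The condition on $w$ is clearly necessary. If it holds, then $w$ annihilates $\TT^+\mathfrak R+\mathfrak R\TT^+$, and is non-zero on only finitely many of the modules \eqref{relations}. By the first part and Schur's lemma, some $w'$ of pure length two agrees with $w$ on all these modules. Then $w-w'\in\WW(E)$.
\end{proof}

\section{Comparison with $\MI^E$}

\subsection{The geometric quotient}
Let $\varepsilon_k$ be Tsunogai's derivations of the free Lie algebra on two generators. The derivation $\varepsilon_k$ raises the degree by $k$. Let $\mathfrak u^{\geom}$ be the completed Lie algebra generated by the $\mathrm{ad}(\varepsilon_0)^i\varepsilon_k$ for even $k\geq4$. There is a surjective morphism of Lie algebras $\mu:\g\to\mathfrak u^{\geom}$ which sends $V_{k-2}$ onto the module generated by $\varepsilon_k$. We extend it to enveloping algebras. The annihilator $\WW^{\geom}\subset\WW$ of its kernel is graded by the degree.

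We use the following facts from \cite{B2}, whose conventions differ from ours by a rescaling of the generators. There is an equivariant function $J^{\eqv}:\HH\to\exp\mathfrak u^{\geom}$, with coefficients in $\II^E$, whose holomorphic differential is $\mu(\sum_n\omega_n)\,J^{\eqv}$. The space $\MI^E$ is spanned, over the single-valued multiple zeta values, by the components of the images of $J^{\eqv}$ under morphisms to the $V_n$.

\begin{lem}\label{lemGeom}
The complex span of $\MI^E$ is $\NN(\WW^{\geom})$, and $\WW^{\geom}\subset\WW(E)$.
\end{lem}

\begin{proof}
By Theorem \ref{thmMain}(3), $J^{\eqv}=\theta(J)$ for a morphism of modules $\theta$ defined on $\TT$. Compare holomorphic differentials using Lemma \ref{lemIndep}. This gives $\theta(vt)=\mu(v)\theta(t)$ for $v\in\ee$ and $t\in\TT$. Thus $J^{\eqv}=\mu(J)\,\theta(1)$, where $\theta(1)$ is invertible and fixed by $\SL_2$. The first claim follows, and the second is then a consequence of Theorem \ref{thmEis}.
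\end{proof}

\subsection{A counterexample}

\begin{thm}\label{thmCounter}
Let
$$\lambda=135\,\Lambda(\Delta,14)\,\lambda^0_{2,8}+\Lambda(\Delta,12)\,\lambda^2_{4,10}\ ,\qquad\XX=F^\lambda_{10,0}\ .$$
Then $\XX$ satisfies \eqref{introX} and lies in $\MI(E)_2$. It does not lie in the $\C[\LL^\pm]$-module generated by $\MI^E$.
\end{thm}

\begin{proof}
Proposition \ref{propRS} gives
\begin{align*}
\kappa^0_{2,8}(\Delta)&=2^{-12}\,\Lambda(\Delta,12)\,\Lambda(\Delta,9)\ ,\\
\kappa^2_{4,10}(\Delta)&=-135\cdot2^{-12}\,\Lambda(\Delta,14)\,\Lambda(\Delta,9)\ .
\end{align*}
So $\lambda\phi_\Delta=0$. Since both values of $j$ are even, $\lambda\psi_\Delta=0$ as well. The relations of other weights are annihilated by Schur's lemma, and $\TT^+\mathfrak R+\mathfrak R\TT^+$ is annihilated because it lies in lengths $\geq3$. Hence $\lambda(\mathfrak R)=0$, so $\XX\in\MI(E)_2$. Equation \eqref{introX} follows from \eqref{lowest}.

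Suppose that $\XX\in\AAA(\WW^{\geom})$. By Corollary \ref{corFree}, the coefficients of $\lambda$ lie in $\WW^{\geom}$. This space is graded, so it also contains the coefficients of the part of $\lambda$ of degree $14$, which is a non-zero multiple of $\lambda^0_{2,8}$. Lemma \ref{lemGeom} then forces $\kappa^0_{2,8}(\Delta)=0$. But $\Lambda(\Delta,9)$ and $\Lambda(\Delta,12)$ are given by convergent Euler products, and do not vanish.
\end{proof}

\begin{rem}
The statement after \cite[Theorem 10.1]{B1}, that $\MI^E_2$ is generated by the combinations free of cusp forms, should thus be read for combinations of a single degree. To prove the conjecture for arbitrary combinations of the $F^{\lambda^j_{m,n}}$ with rational coefficients, one would have to show that $\Lambda(\Delta,14)/\Lambda(\Delta,12)$ is irrational.
\end{rem}

\subsection{Enumeration}
Let $a_n$, $a_n(E)$ and $a_n^{\geom}$ be the ranks over $\C[\LL^{-1}]$ of the parts of degree $\leq2n$ of $\MI$, of $\MI(E)$, and of the module generated by $\MI^E$. By the results above, they are the dimensions of $\WW^{\leq2n}$ and of its intersections with $\WW(E)$ and $\WW^{\geom}$. Let the variable $u$ record half the degree. The generating series of the letters is
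$$g(u)=\sum_{i\geq2}(2i-1)u^i=\frac{u^2(3-u)}{(1-u)^2}\ .$$
We also need
$$\sigma(u)=\sum_k(k-1)\dim S_k\ u^{k/2+1}\ ,\qquad\sigma_1(u)=\sum_{k:\,S_k\neq0}(k-1)\,u^{k/2+1}\ ,$$
and the series $\rho=(1+u)\sigma$ and $\rho_1=(1+u+u^2)\sigma_1$.

\begin{thm}\label{thmGrowth}
The rank $a_n$ is the square of the Fibonacci number $\mathsf F_{n+1}$. The functions $1-g+\rho$ and $1-g+\rho_1$ have least positive zeros $u_0<u_1$, and
$$\limsup_{n\to\infty}\,(a_n^{\geom})^{1/n}\ \leq\ u_1^{-1}\ <\ u_0^{-1}\ \leq\ \lim_{n\to\infty}a_n(E)^{1/n}\ .$$
In particular $a_n^{\geom}/a_n(E)$ tends to zero exponentially fast.
\end{thm}

Numerically $u_1^{-1}\approx2.594$ and $u_0^{-1}\approx2.596$.

\begin{proof}
We have
$$\sum_na_nu^n=\frac1{(1-u)(1-g)}=\frac{1-u}{1-2u-2u^2+u^3}=\sum_n\mathsf F_{n+1}^2u^n\ .$$

\emph{The zeros.} Let $0<u\leq0.4$, and recall that $\dim S_k\leq k/12$. In each of the two sums over even $k$ below, the ratio of consecutive terms is less than $0.6$. Hence
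\begin{align*}
\sigma&\leq\sum_{k\geq12}(k-1)\tfrac k{12}\,u^{k/2+1}<0.046\ ,\\
\sigma-\sigma_1&\leq\sum_{k\geq24}(k-1)\big(\tfrac k{12}-1\big)u^{k/2+1}<58\,u^{13}\ .
\end{align*}
Since $g(0.4)>1.15$, both $1-g+\rho$ and $1-g+\rho_1$ are negative at $0.4$. Moreover
$$\rho_1-\rho=u^2\sigma_1-(1+u)(\sigma-\sigma_1)\geq11u^9-82u^{13}>0\ .$$
So the two zeros exist, and $u_0<u_1$.

\emph{The lower bound.} We follow the method of Golod--Shafarevich \cite{GS}. Let $f\in\BB^S$ have weight $k$. By \eqref{degreebound}, the images of $\phi_f$ and $\psi_f$ lie in degrees $\geq k+2$. Their parts of degree $k+2$ have length two and correspond to $j=0$, so they are opposite by Proposition \ref{propRS}. Thus $\mathfrak R$ is generated by the images of $\phi_f$, in degrees $\geq k+2$, and of $\phi_f+\psi_f$, in degrees $\geq k+4$. These generators are counted by $\rho$.

Write $g=\sum g_iu^i$ and $\rho=\sum r_iu^i$. The space of $w\in\WW^{\leq2n}$ such that $\sL_vw\in\WW(E)$ for all letters $v$ has dimension $1+\sum g_i\,a_{n-i}(E)$. Such a $w$ lies in $\WW(E)$ if and only if $\sL_xw=0$ for every generator $x$ of $\mathfrak R$. If $x$ lies in degrees $\geq2i$, then $\sL_xw\in\WW(E)\cap\WW^{\leq2n-2i}$. Therefore
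$$a_n(E)\ \geq\ 1+\sum_ig_i\,a_{n-i}(E)-\sum_ir_i\,a_{n-i}(E)\ .$$
If $\sum a_n(E)u_0^n$ converged, multiplying by $u_0^n$ and summing would give $0\geq1/(1-u_0)$. So $\limsup a_n(E)^{1/n}\geq u_0^{-1}$.

To see that the limit exists, order the words by degree and then lexicographically. Call a word standard if it is not congruent modulo $\mathfrak R$ to a series of later words. There are $a_n(E)$ standard words of degree $\leq2n$, and factors of standard words are standard. A word of degree $\leq2(n+n')$ splits into a word of degree $\leq2n$, at most one letter, and a word of degree $\leq2n'$. There are $(n+n')^2-1$ possible letters. Hence
$$a_{n+n'}(E)\leq(n+n')^2\,a_n(E)\,a_{n'}(E)\ .$$
By \cite{dBE}, a sequence which is subadditive up to an error $O(\log(n+n'))$ has a limit after division by $n$. Apply this to $\log a_n(E)$.

\emph{The upper bound.} The ideal $\ker\mu\subset\TT$ is graded, and contains $\mathfrak R$ by Lemma \ref{lemGeom}. So it contains every homogeneous part of every $\phi_f(V_f)$ with $f\in\BB^S$. For each $k$ with $S_k\neq0$ choose one eigenform $f$ of weight $k$. Consider the parts of $\phi_f$ of degree $d=k+2+2j$, for $j=0,1,2$. By Proposition \ref{propRS} with $m=2$, each has non-zero projection to $V_2\otimes V_{d-6}$, because $\Lambda(f,k-3+j)$ is given by a convergent Euler product. For fixed $d$ the resulting modules are pairwise non-isomorphic. So their sum $\mathfrak R_d$ projects injectively to $V_2\otimes V_{d-6}$, and $\sum\dim\mathfrak R_d\,u^{d/2}=\rho_1$.

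Order the words of each degree so that shorter words are larger. Break ties lexicographically, with the letters of degree $4$ largest. This order is compatible with multiplication. As $\mathfrak R_d$ has no terms of length one, its elements have $\dim\mathfrak R_d$ leading words, all of the form $xy$ with $\deg x=4$ and $\deg y=d-4\geq10$. The quotient $\TT/\ker\mu$ is spanned in each degree by the words which contain no such factor. Two such factors cannot overlap. By inclusion--exclusion, the words avoiding them have generating series $1/(1-g+\rho_1)$. This series has non-negative coefficients, so by Pringsheim's theorem its radius of convergence is $u_1$.
\end{proof}

\subsection{What remains open}\label{sectOpen}
The upper bound rests on the fact that $\mathfrak u^{\geom}$ satisfies every homogeneous part of $\phi_f$ separately, whereas $\MI(E)$ imposes only two sums of them. The homogeneous parts play the role of the lifts of Pollack's relations \cite{Po} found by Brown and by Hain and Matsumoto \cite{MMV, HM}.

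By Theorem \ref{thmEis}, the solutions of a single degree all come from $\MI^E$ if and only if the homogeneous parts of \eqref{relations} generate $\ker\mu$. We have neither proved nor disproved this. Nor do we know whether the quadratic conditions of Corollary \ref{corThree} remain sufficient in lengths four and above, or whether the growth rate of $\MI(E)$ is exactly $u_0^{-1}$.

\end{document}
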